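# A SHORT PROOF OF THE NON-EXISTENCE OF CERTAIN SEMISTABLE ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Galois action on the Tate module $\mathbb{T}_\ell(A)$ of a non-zero abelian variety $A/\mathbb{Q}$ cannot have too little ramification. Fontaine [Fo] and Abrashkin [Ab] showed that $A$ must have a prime of bad reduction. Brumer and Kramer [BK1] then proved that $A$ cannot be semistable with good reduction outside a single prime $p\in\{2,3,5,7\}$. This note gives a shorter proof of their theorem, with fewer prerequisites (Theorem 4.2).

We know of two earlier unconditional proofs. Each restricts the $\ell$-division field by means of Fontaine's local ramification bound and Odlyzko's discriminant bounds, and must then pass from $A[\ell]$ to the whole Tate module. Brumer and Kramer determine the division field using class field theory. They then follow the monodromy at $p$ along a chain of isogenies and contradict Faltings's finiteness theorem. Schoof [Sc], who also treats $p=13$, computes extensions of $\boldsymbol{\mu}_\ell$ by $\mathbb{Z}/\ell\mathbb{Z}$ over $\mathbb{Z}[1/p]$, reorders a filtration of every $A[\ell^n]$, and counts points over a finite field. See [CG] for a recent account. For $p=7$ his criterion fails at $\ell=2$, and at $\ell=3$ the bound on the root discriminant exceeds 19.

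Here the passage to the Tate module is made by Nakayama's lemma. Let $R$ be the $\mathbb{Z}_\ell$-algebra spanned by the Galois action on $\mathbb{T}_\ell(A)\oplus X$, where $X$ is the Kummer module attached to $p$. We apply the ramification bounds to $R/\ell R$ instead of $A[\ell]$. They show that $R$ is generated by one decomposition group, so $\mathbb{T}_\ell(A)\otimes\bar{\mathbb{Q}}_\ell$ has a one-dimensional quotient. They also show that $R$ has only the two characters visible on $X$. Weil's theorem on Frobenius eigenvalues excludes both.

The proof needs no finiteness theorem, class field theory, class numbers, component groups or extension groups, and it meets no field of degree above 22. Good reduction at $p$ is allowed throughout, so the theorem of Fontaine and Abrashkin is a consequence rather than an input. We do retain the bounds of Fontaine and Odlyzko. These and the other standard results we quote are stated where they are used.

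Several ideas are borrowed. Applying Nakayama's lemma to the algebra spanned by a Galois image is a device of Faltings [Fa, proof of Satz 5], familiar from the Faltings–Serre method. The use of a decomposition group that fills the Galois group, and the argument for Lemma 3.4, come from [BK1, §4]. The closest precursor of our approach is [BK2, Lemmas 3.6 and 4.6], where inertia and complex conjugation serve as generators and stability of a submodule is lifted through isogenous varieties. Adjoining Kummer group schemes and reapplying the discriminant bounds to tame extensions are standard in this subject, and conditions (L1)–(L3) below are modelled on [Sc, Prop. 5.1]. What appears to be new is the use of Fontaine's bound on $R/\ell R$, followed by the count of the characters of $R$.

We fix the following notation. Let $\ell\in\{2,3\}$ and let $p\neq\ell$ be a prime. Let $A/\mathbb{Q}$ be a non-zero abelian variety with good reduction outside $p$ and semistable, possibly good, reduction at $p$. Put
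$$V=\mathbb{T}_\ell(A)\otimes_{\mathbb{Z}_\ell}\bar{\mathbb{Q}}_\ell,\qquad F=\mathbb{Q}(\boldsymbol{\mu}_{2\ell}),\qquad K=F(p^{1/\ell}).$$
Thus $F$ is imaginary quadratic and $K/\mathbb{Q}$ is Galois of degree $2\ell$. It is unramified at primes other than $\ell$ and $p$, and its inertia group at $p$ is $\mathrm{Gal}(K/F)$. Write $\chi$ for the $\ell$-adic cyclotomic character of $G_\mathbb{Q}=\mathrm{Gal}(\bar{\mathbb{Q}}/\mathbb{Q})$. For each prime $q$, choose decomposition and inertia groups $\mathcal{D}_q\supset\mathcal{I}_q$ in $G_\mathbb{Q}$. A finite Galois extension $E/\mathbb{Q}$ with different $\mathfrak{D}_E$ has root discriminant
$$\delta_E=|d_E|^{1/[E:\mathbb{Q}]}=\prod_q q^{v_q(\mathfrak{D}_E)},$$
where $v_q$ is a valuation over $q$ normalized by $v_q(q)=1$.

## 2. The Galois algebra and its local behavior

Call a finite Galois module *flat at $\ell$* if, as a $\mathcal{D}_\ell$-module, it is the group of $\bar{\mathbb{Q}}_\ell$-points of a finite flat commutative group scheme over $\mathbb{Z}_\ell$. For example, $A[\ell^n]$ is flat at $\ell$. The property passes to finite direct sums and, by schematic closure, to submodules and quotients [Ra, §2.1]. We use two local theorems.

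- **Grothendieck** [Gr, Prop. 3.5]. Every $g\in\mathcal{I}_p$ satisfies $(g-1)^2=0$ on $\mathbb{T}_\ell(A)$.
- **Fontaine** [Fo, Thm. A and Thm. 1]. If a finite $G_\mathbb{Q}$-module is flat at $\ell$ and killed by $\ell$, the field $E$ that it cuts out satisfies $v_\ell(\mathfrak{D}_E)<1+\frac{1}{\ell-1}$.

Let $X_n$ be the $\ell^n$-torsion subgroup of $\bar{\mathbb{Q}}^\times/p^{\mathbb{Z}}$. It is the group of points of the finite flat group scheme
$$\coprod_{0\le j<\ell^n}\mathrm{Spec}\ \mathbb{Z}[1/p][x]/(x^{\ell^n}-p^j)$$
of [KM, §8.7]. So it is flat at $\ell$ and unramified outside $\ell p$. The module $X=\varprojlim X_n$ has a $\mathbb{Z}_\ell$-basis given by compatible systems of $\ell$-power roots of $1$ and of $p$. In this basis, $g\in G_\mathbb{Q}$ acts by
$$\begin{pmatrix}\chi(g)&*\\0&1\end{pmatrix}.\tag{2.1}$$

**Definition.** Let $\rho$ be the representation of $G_\mathbb{Q}$ on $T=\mathbb{T}_\ell(A)\oplus X$, and let $R\subset\mathrm{End}_{\mathbb{Z}_\ell}(T)$ be the $\mathbb{Z}_\ell$-span of $\rho(G_\mathbb{Q})$. This is a $\mathbb{Z}_\ell$-algebra, free of finite rank, on which $G_\mathbb{Q}$ acts continuously by left multiplication. Let $L$ be the finite Galois extension of $\mathbb{Q}$ cut out by $R/\ell R$.

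Thus $g$ fixes $L$ if and only if $\rho(g)\in 1+\ell R$. Such a $g$ acts trivially on $T/\ell T=A[\ell]\oplus X_1$.

**Lemma 2.2.** *If the image of a subset $S\subset G_\mathbb{Q}$ generates $\mathrm{Gal}(L/\mathbb{Q})$, then $\rho(S)$ generates $R$ as a $\mathbb{Z}_\ell$-algebra.*

**Proof.** Let $R'$ be the subalgebra generated by $\rho(S)$. As $\mathrm{Gal}(L/\mathbb{Q})$ is finite, each $\rho(g)$ is congruent modulo $\ell R$ to a product of elements of $\rho(S)$. Hence $R=R'+\ell R$, and Nakayama's lemma for $\mathbb{Z}_\ell$-modules gives $R=R'$. ∎

Although $L$ may be larger than the $\ell$-division field, it obeys the same ramification bounds.

**Lemma 2.3.** *The field $L$ has the following properties.*

(L1) *$L$ contains $K$.*

(L2) *$L/K$ is unramified outside $\ell$.*

(L3) *$v_\ell(\mathfrak{D}_L)<1+\frac{1}{\ell-1}$.*

**Proof.** Suppose $\rho(g)=1+\ell x$ with $x\in R$. Then $g$ acts trivially on $X_1$, so it fixes $\boldsymbol{\mu}_\ell$ and $p^{1/\ell}$. This proves (L1) for $\ell=3$. For $\ell=2$, the two diagonal entries in (2.1) are congruent modulo 2. By linearity, the same is true for every element of $R$ acting on $X$. The diagonal entries of $x$ are $(\chi(g)-1)/2$ and $0$. Hence $\chi(g)\equiv1\pmod 4$, and $g$ also fixes $\boldsymbol{\mu}_4$.

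The representation $\rho$ is unramified outside $\ell p$. For $g\in\mathcal{I}_p$, Grothendieck's theorem and (2.1) give $(\rho(g)-1)^2=0$, whence
$$\rho(g)^\ell=1+\ell(\rho(g)-1)\in1+\ell R.$$
The inertia group at $p$ in $\mathrm{Gal}(L/\mathbb{Q})$ is therefore killed by $\ell$. It is then tame, so cyclic of order at most $\ell$. Since $p$ already has ramification index $\ell$ in $K$, (L2) follows.

Finally, $M=\mathrm{End}_{\mathbb{Z}_\ell}(T)$, with $G_\mathbb{Q}$ acting by left multiplication, is a direct sum of copies of $T$. So $M/\ell^kM$ is flat at $\ell$ for all $k$. Choose $k\geq 1$ such that $\ell^{k-1}$ kills the torsion of $M/R$. Then $R\cap\ell^kM\subset\ell R$, and $R/\ell R$ is a quotient of the submodule
$$R/(R\cap\ell^kM)\subset M/\ell^kM.$$
Thus $R/\ell R$ is flat at $\ell$, and Fontaine's theorem gives (L3). ∎

**Lemma 2.4.** *The group $\mathcal{D}_q$ stabilizes a hyperplane of $V$ in each of the following cases:*

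(a) *$q=p$;*

(b) *$q=\ell=2$ and $A(\mathbb{Q})$ has a point of order 2.*

**Proof.** It suffices to show that the space of $\mathcal{I}_q$-coinvariants of $V$ is non-zero. Indeed, $\mathcal{D}_q$ acts on that space through the abelian group $\mathcal{D}_q/\mathcal{I}_q$, and commuting operators over $\bar{\mathbb{Q}}_\ell$ have a common stable hyperplane.

In case (a), $\mathcal{I}_p$ acts by unipotent matrices. A group of unipotent matrices can be put in triangular form, so the coinvariants are non-zero.

In case (b), extend $A$ to an abelian scheme over $\mathbb{Z}_2$, with special fiber $B$. The closure of the given subgroup of order 2 is $\mathbb{Z}/2\mathbb{Z}$ or $\boldsymbol{\mu}_2$, as these are the only finite flat group schemes of order 2 over $\mathbb{Z}_2$ [TO]. Hence $B$ or, by Cartier duality, its dual $\hat B$ has a point of order 2 over $\bar{\mathbb{F}}_2$. Being isogenous, $B$ and $\hat B$ have the same 2-rank [Mu, §15]. So in both cases $\varprojlim B[2^n](\bar{\mathbb{F}}_2)\ne0$. By the connected-étale sequence, this module is a quotient of $\mathbb{T}_2(A)$ on which $\mathcal{I}_2$ acts trivially. ∎

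## 3. Controlling the field $L$

This section uses only the properties (L1)–(L3).

**Proposition 3.1.** *If $\ell=3$ and $p=2$, then $L=K$. If $\ell=2$ and $p\in\{3,5,7\}$, then $\mathrm{Gal}(L/\mathbb{Q})$ is a 2-group.*

We need three of the unconditional bounds of Odlyzko [Od] and Diaz y Diaz [Di] for a totally complex number field $E$. The same three are among those quoted in [BK1].

| If $\delta_E$ is less than | 6.93 | 8.25 | 10.59 |
|---|---|---|---|
| then $[E:\mathbb{Q}]$ is at most | 10 | 14 | 22 |

TABLE 1. Degree bounds

**Proof of Proposition 3.1.** Put $m=[L:K]$, so that $[L:\mathbb{Q}]=2\ell m$. By (L1)–(L3),
$$\delta_L=\ell^{v_\ell(\mathfrak{D}_L)}\,p^{1-\frac1\ell}<\ell^{1+\frac1{\ell-1}}\,p^{1-\frac1\ell}.\tag{3.2}$$
Let $e$ be the ramification index of $\ell$ in $K$. If $m$ is prime to $\ell$, then $L/K$ is tame over $\ell$, with ramification index at most $m$. In that case, transitivity of the different gives
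$$v_\ell(\mathfrak{D}_L)\le v_\ell(\mathfrak{D}_K)+\frac1e\Big(1-\frac1m\Big).\tag{3.3}$$

Suppose $\ell=3$ and $p=2$. Then $\delta_L<3^{3/2}2^{2/3}<8.25$, so $6m\le14$ and $m\le2$. The field $K=\mathbb{Q}(\boldsymbol{\mu}_3,\sqrt[3]2)$ has $|d_K|=2^43^7$ and $e=6$. If $m=2$, then (3.3) gives $v_3(\mathfrak{D}_L)\le\frac76+\frac1{12}=\frac54$. So $L$ has degree 12 and $\delta_L\le3^{5/4}2^{2/3}<6.27$, contrary to Table 1. Hence $m=1$.

Suppose $\ell=2$ and $p\le7$. Then $\delta_L<4\sqrt7<10.59$, so $4m\le22$ and $m\le5$. One of $\pm p$ is congruent to 1 modulo 4, so $K/\mathbb{Q}(i)$ is unramified over 2. Hence $v_2(\mathfrak{D}_K)=1$ and $e=2$. By (3.3):

- if $m=3$, then $L$ has degree 12 and $\delta_L\le2^{4/3}\sqrt7<6.67$;
- if $m=5$, then $L$ has degree 20 and $\delta_L\le2^{7/5}\sqrt7<6.99$.

Both contradict Table 1, so $m\in\{1,2,4\}$. ∎

We need not identify $L$ when $\ell=2$, because of the next lemma, which holds for every odd $p$.

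**Lemma 3.4.** *If $\ell=2$ and $\mathrm{Gal}(L/\mathbb{Q})$ is a 2-group, then no proper subgroup of it maps onto $\mathrm{Gal}(K/\mathbb{Q})$.*

**Proof.** Such a subgroup would lie in a subgroup of index 2, whose fixed field is a quadratic field not contained in $K=\mathbb{Q}(i,\sqrt p)$. Being unramified outside $2p$, that field is $\mathbb{Q}(\sqrt{\pm2})$ or $\mathbb{Q}(\sqrt{\pm2p})$. Then $L$ contains $\mathbb{Q}(\boldsymbol{\mu}_8)$, whose different is $(4)$. This contradicts the inequality $v_2(\mathfrak{D}_L)<2$ of (L3). ∎

## 4. Non-existence results

**Proposition 4.1.** *Assume that no proper subgroup of $\mathrm{Gal}(L/\mathbb{Q})$ maps onto $\mathrm{Gal}(K/\mathbb{Q})$. If $K$ has only one prime over $q$, then $\mathcal{D}_q$ stabilizes no hyperplane of $V$.*

**Proof.** By the assumption and Lemma 2.2, $\rho(S)$ generates $R$ whenever the image of $S$ generates $\mathrm{Gal}(K/\mathbb{Q})$. We apply this to two sets $S$.

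First take $S=\mathcal{D}_q$, which maps onto $\mathrm{Gal}(K/\mathbb{Q})$. Suppose it stabilizes a hyperplane $W\subset V$. Then $R$ stabilizes $W$, and acts on the line $V/W$ through a $\mathbb{Z}_\ell$-algebra homomorphism $\psi:R\to\bar{\mathbb{Q}}_\ell$.

Next take $S=\{\sigma,\tau\}$, where $\sigma\in\mathcal{I}_p$ restricts to a generator of $\mathrm{Gal}(K/F)$ and $\tau$ is a complex conjugation. Then $\psi$ is determined by its values on $\rho(\sigma)$ and $\rho(\tau)$. Since $(\rho(\sigma)-1)^2=0$ and $\rho(\tau)^2=1$, this pair of values is $(1,-1)$ or $(1,1)$. The two diagonal entries of the action on $X$ are algebra homomorphisms $R\to\mathbb{Z}_\ell$, and by (2.1) they realize these two pairs. So $\psi$ is one of them, and $G_\mathbb{Q}$ acts on $V/W$ by $\chi$ or trivially.

A Frobenius element at a prime $r\nmid\ell p$ therefore has $r$ or $1$ as an eigenvalue on $V$. But $A$ has good reduction at $r$, so by Weil's theorem [Mu, §21] every such eigenvalue has complex absolute value $\sqrt r$. This is a contradiction. ∎

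**Theorem 4.2** (Brumer–Kramer). *Let $p\in\{2,3,5,7\}$. No non-zero semistable abelian variety over $\mathbb{Q}$ has good reduction at every prime other than $p$.*

**Proof.** Suppose $A$ is such a variety. Take $\ell=3$ if $p=2$, and $\ell=2$ otherwise. The assumption on $L$ in Proposition 4.1 holds by Proposition 3.1 and Lemma 3.4.

If $p=2$ or $p\equiv3\pmod4$, then $p$ is inert in $F$ and totally ramified in $K/F$. So $K$ has one prime over $p$, and Lemma 2.4(a) contradicts Proposition 4.1 with $q=p$.

If $p\equiv5\pmod8$, then 2 is inert in $\mathbb{Q}(\sqrt p)$ and ramified in $\mathbb{Q}(i)$. So $K$ has one prime over 2. The 2-group $\mathrm{Gal}(L/\mathbb{Q})$ acts on the non-zero $\mathbb{F}_2$-vector space $A[2]$, and hence fixes a point of order 2. Now Lemma 2.4(b) contradicts Proposition 4.1 with $q=2$. ∎

For odd $p\not\equiv 1\pmod 8$, the size of $p$ mattered only in Proposition 3.1. The argument therefore also recovers the following part of [BK2, Thm. 1.1], without Faltings's theorem.

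**Proposition 4.3.** *Let $A/\mathbb{Q}$ be a non-zero semistable abelian variety with good reduction outside an odd prime $p$. If $\mathrm{Gal}(\mathbb{Q}(A[2])/\mathbb{Q})$ is a 2-group, then $p\equiv1\pmod8$.*

**Proof.** Take $\ell=2$. The action on $T/2T=A[2]\oplus X_1$ is through a 2-group, so $\rho(G_\mathbb{Q})$ is a pro-2 group. Its quotient $\mathrm{Gal}(L/\mathbb{Q})$ is then a 2-group, and Lemma 3.4 applies. The last two paragraphs of the preceding proof exclude $p\equiv3\pmod 4$ and $p\equiv5\pmod8$. ∎

## References

Statement numbers for [BK1], [BK2] and [Sc] refer to the arXiv versions.

[Ab] V. A. Abrashkin, *Galois modules of group schemes of period p over the ring of Witt vectors*, Izv. Akad. Nauk SSSR Ser. Mat. **51** (1987), 691–736.

[BK1] A. Brumer and K. Kramer, *Non-existence of certain semistable abelian varieties*, Manuscripta Math. **106** (2001), 291–304; arXiv:math/0011270.

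[BK2] A. Brumer and K. Kramer, *Semistable abelian varieties with small division fields*, in: Galois Theory and Modular Forms, Kluwer, 2004; arXiv:math/0207309.

[CG] F. Campagna and P. Goodman, *Semistable abelian varieties over $\mathbb{Q}$ with bad reduction at 19 only: an overview of the Fontaine–Schoof strategy*, arXiv:2510.12625.

[Di] F. Diaz y Diaz, *Tables minorant la racine n-ième du discriminant d'un corps de degré n*, Publ. Math. d'Orsay, 1980.

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. **73** (1983), 349–366.

[Fo] J.-M. Fontaine, *Il n'y a pas de variété abélienne sur $\mathbb{Z}$*, Invent. Math. **81** (1985), 515–538.

[Gr] A. Grothendieck, *Modèles de Néron et monodromie*, SGA 7 I, Exposé IX, Lecture Notes in Math. **288**, Springer, 1972.

[KM] N. M. Katz and B. Mazur, Arithmetic Moduli of Elliptic Curves, Ann. of Math. Studies **108**, Princeton University Press, 1985.

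[Mu] D. Mumford, Abelian Varieties, Oxford University Press, 1970.

[Od] A. M. Odlyzko, *Lower bounds for discriminants of number fields. II*, Tôhoku Math. J. **29** (1977), 209–216.

[Ra] M. Raynaud, *Schémas en groupes de type $(p,\dots,p)$*, Bull. Soc. Math. France **102** (1974), 241–280.

[Sc] R. Schoof, *Abelian varieties over $\mathbb{Q}$ with bad reduction in one prime only*, Compositio Math. **141** (2005), 847–868; arXiv:math/0502356.

[TO] J. Tate and F. Oort, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. (4) **3** (1970), 1–21.
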